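\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MF}{\op{MF}}
\newcommand{\MFc}{\overline{\op{MF}}}
\newcommand{\Kh}{K_0^{\op{top}}}
\newcommand{\Kc}{K^0_{\op{top}}}
\newcommand{\re}{\op{Re}}
\newcommand{\ind}{\op{ind}}
\newcommand{\br}[1]{\left\langle#1\right\rangle}

\title[Riemann--Roch for matrix factorizations]{A Riemann--Roch theorem for matrix factorizations on complex spaces}
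\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a holomorphic function on an arbitrary complex space. We map the Grothendieck group of coherent matrix factorizations of $w$ to a topological $K$-group, and prove Grothendieck--Riemann--Roch for every morphism that is proper on the zero locus of $w$. The smooth quasi-projective case is a theorem of Shoemaker. On singular spaces the statement is false for the usual vanishing cycles. Our target is the $K$-homology of a horn-shaped thickening, and the exponent defining the horn is optimal. We also extend the map to the idempotent completion, where we prove covariance for projective morphisms.
\end{abstract}

\maketitle
\tableofcontents

The Riemann--Roch theorem for coherent sheaves requires neither smoothness nor algebraicity. Write $G_0(X)$ for the Grothendieck group of coherent sheaves on $X$, and $\Kh(X)$ for $K$-homology with closed supports. Baum--Fulton--MacPherson \cite{BFM} constructed a homomorphism
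$$\alpha_*\colon G_0(X)\to \Kh(X)$$
for singular quasi-projective varieties, and Levy \cite{Levy} did so for complex spaces. In both settings it commutes with proper pushforward.

Shoemaker \cite{Sho} recently proved a theorem of this kind for matrix factorizations of a nonzero regular function on a smooth quasi-projective variety. Here we prove it for every holomorphic function on every complex space. The evident formulation in this generality is false, so part of the work is to find the right target.

\subsection{Singular Landau--Ginzburg models}
Our complex spaces are Hausdorff, second countable and finite dimensional, and may be nonreduced. Our schemes are separated and of finite type over $\CC$.

An \emph{LG model} is a complex space $Y$ with a holomorphic function $w$. We denote the zero space of $w$ by $X$. A \emph{morphism} $f\colon (Y,w)\to (Y',w')$ is a holomorphic map with $f^*w'=w$. It is \emph{proper along $X$} if $f|_X\colon X\to X'$ is proper. We write $\MF(Y,w)$ for the derived category of coherent matrix factorizations. For schemes this is the category of Efimov--Positselski \cite{EP}, to which our results apply by analytification.

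When $Y$ is smooth and quasi-projective, the target in \cite{Sho} is the critical $K$-theory
\begin{equation}\label{e:sho}
\cc K^0(Y,w)=\varinjlim_{U\supset X}\Kc(U,U_{<0}),\qquad U_{<0}=U\cap\{\re w<0\}.
\end{equation}
By Alexander duality this is the $K$-homology of the germ along $X$ of $Y_{\geq 0}=\{\re w\geq 0\}$. That description makes sense for singular $Y$, and in homology it gives the vanishing cycles of the dualizing complex. It is the formulation that fails.

\subsection{Results}
Near a compact set $C\subset X$, realize $Y$, nilpotents included, as the zero locus of smooth equations $g$ in a smooth manifold $M$. Extend $\re w$ to a function $u$ on $M$. We thicken $Y_{\geq0}$ to the \emph{horn}
$$\Lambda_\epsilon=\{m\in M: |g(m)|\leq \epsilon\, u(m)\},$$
and define the \emph{critical $K$-homology}
\begin{equation}\label{e:def}
\cc K_0(Y,w)=\varprojlim_{C}\ \varprojlim_{\epsilon\to 0}\ \varinjlim_{U\supset C}\ \Kh(\Lambda_\epsilon\cap U).
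\end{equation}
This group is independent of the choices and is covariant for morphisms proper along $X$. For smooth quasi-projective models it equals \eqref{e:sho}.

\begin{theorem}[Theorem~\ref{t:GRR}]\label{t:A}
There is a unique family of homomorphisms $\alpha_{(Y,w)}\colon K_0(\MF(Y,w))\to \cc K_0(Y,w)$, defined for all LG models, with the following properties.
\begin{enumerate}
\item For every morphism $f$ that is proper along $X$, this diagram commutes:
\[\begin{tikzcd}[column sep=large]
K_0(\MF(Y,w))\ar[d,"f_*"]\ar[r,"\alpha_{(Y,w)}"]&\cc K_0(Y,w)\ar[d,"f_*"]\\
K_0(\MF(Y',w'))\ar[r,"\alpha_{(Y',w')}"]&\cc K_0(Y',w').
\end{tikzcd}\]
\item The maps commute with restriction to open subsets.
\item On a manifold, a locally free factorization $(E_0,E_1,\phi_0,\phi_1)$ is sent to the class of the complex $\phi_1\colon E_1\to E_0$.
\end{enumerate}
\end{theorem}

The statement is integral. The Chern character turns it into a statement in rational homology (Corollary~\ref{c:GRR}), which contains the main theorem of \cite{Sho}.

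One could try the thinner horns $\{u\geq0,\ |g|\leq \epsilon u^\theta\}$ with $\theta>1$, or $Y_{\geq0}$ itself, which we regard as the case $\theta=\infty$. On manifolds all of these give the same groups.

\begin{theorem}[Theorem~\ref{t:sharp}]
Theorem~\ref{t:A} is false for every $1<\theta\leq\infty$, even rationally. For $\theta=\infty$ it fails for the minimal resolution of the surface $xy=t^2$, with $w=t$.
\end{theorem}

The group $K_0(\MF(Y,w))$ is a quotient of $G_0(X)$, so Levy's map dictates the values of $\alpha_{(Y,w)}$. The main step is to show that the relations in this quotient hold in the horn. We pass to a Stein space lying over $Y$, replace its equations by Lagrange multipliers, and finish with a positivity argument on the resulting manifold.

\subsection{Idempotent completion}
Classes in the idempotent completion $\MFc(Y,w)$ need not come from $G_0(X)$. We treat them with families of Fredholm operators.

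\begin{theorem}[Theorem~\ref{t:idem} and Corollary~\ref{c:crit}]
For every LG model, $\alpha_{(Y,w)}$ has a canonical extension to $K_0(\MFc(Y,w))$. The extension commutes with pushforward along projective morphisms. If $Y$ is smooth and quasi-projective, it commutes with pushforward along every algebraic morphism that is proper on $\op{Crit}(w)\cap X$.
\end{theorem}

We do not know whether this extension commutes with all proper morphisms of complex spaces.

\subsection{Relation to other works}
The closest result is \cite{Sho}, which globalizes a construction of Brown \cite{Brown}. Its sequel \cite{ShoHRR} proves a Hirzebruch--Riemann--Roch formula using the operator $\phi_1-\phi_0^*$, and we use the same operator. Following Efimov \cite{Efimov} and Blanc--Robalo--To\"en--Vezzosi \cite{BRTV}, P\u adurariu--Toda \cite{PT} proved a Riemann--Roch theorem with values in monodromy invariant vanishing cohomology. Choa--Kim--Sreedhar \cite{CKS} proved one in Hochschild homology. These two theorems allow stacks, which we do not consider. In all of these Riemann--Roch theorems the models are smooth and algebraic.

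The passage from a complete intersection to a smooth model with Lagrange multipliers is due to Orlov \cite{Orlov} and Hirano \cite{Hirano}. Pippi \cite{Pippi} used it to compute invariants of coherent factorizations, and Kundu--Sreedhar \cite{KS} study their Hochschild homology in the quasi-smooth case. Davison--P\u adurariu \cite[Section~1.2]{DP} observed, for the potentials $x^b+px^a$ with $a>b$, that this passage does not preserve the usual vanishing cycles. Our nonreduced counterexample is a categorical form of their observation.

The operator $\eta$ of Section~\ref{s:mf} is a variant of Preygel's periodicity operator \cite{Preygel}. Our Stein covers are an analytic form of Jouanolou's trick, modeled on Grauert tubes.

\section{Matrix factorizations}\label{s:mf}
This section sets up the category in a form suited to Grauert's direct image theorem and describes its Grothendieck group.

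\subsection{The derived category of matrix factorizations}
A \emph{factorization} $\cc E=(E_0,E_1,\phi_0,\phi_1)$ consists of $\cc O_Y$-modules and maps $\phi_0\colon E_0\to E_1$, $\phi_1\colon E_1\to E_0$ whose two composites are $w$. Equivalently, it is a module over the algebra
$$\cc R=\cc O_Y\langle\sigma,d\rangle/(\sigma^2-1,\ d^2-w,\ \sigma d+d\sigma),$$
which is free of rank four over $\cc O_Y$. Let $\op D(Y,w)$ be the bounded derived category of $\cc R$-modules with coherent cohomology. For an $\cc O_Y$-module $G$ put
$$T_0(G)=(G,G,1,w),\qquad T_1(G)=(G,G,w,1).$$
Then $\cc R\cong T_0(\cc O_Y)\oplus T_1(\cc O_Y)$. Let $\op T(Y,w)\subset\op D(Y,w)$ be the thick subcategory generated by the $T_i(G)$ with $G$ coherent.

\begin{definition}
An object of $\op D(Y,w)$ is \emph{acyclic} if its restriction to each relatively compact open set $U$ lies in $\op T(U,w)$. The category $\MF(Y,w)$ is the Verdier quotient of $\op D(Y,w)$ by the acyclic objects.
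\end{definition}

Write $\Pi\cc E=(E_1,E_0,-\phi_1,-\phi_0)$. The cone of the identity of $\cc E$, formed as a factorization, is naturally $T_0(E_1)\oplus T_1(E_0)$. Hence there is a natural exact sequence
\begin{equation}\label{e:eta}
0\to\cc E\to T_0(E_1)\oplus T_1(E_0)\to\Pi\cc E\to0,
\end{equation}
which splits when $\cc E$ is contractible. Let $\Theta$ be the composite of $\Pi$ with the shift of complexes. The sequence defines a natural transformation $\eta\colon\op{id}\to\Theta$ on the derived category, with iterates $\eta^k\colon\op{id}\to\Theta^k$.

\begin{lemma}\label{l:nil}
An object $\cc E\in\op D(Y,w)$ lies in $\op T(Y,w)$ if and only if $\eta^k_{\cc E}=0$ for some $k$.
\end{lemma}
\begin{proof}
The cone of $\eta^k_{\cc E}$ lies in $\op T(Y,w)$ by \eqref{e:eta}. If $\eta^k_{\cc E}=0$, then a shift of $\cc E$ is a summand of this cone.

Conversely, $\eta$ vanishes on $T_i(G)$, and its nilpotence passes to shifts and summands. Let $\cc E'\to\cc E\to\cc E''$ be a triangle with $\eta^a_{\cc E''}=0$ and $\eta^b_{\cc E'}=0$. Then $\eta^a_{\cc E}$ factors through $\Theta^a\cc E'$, so $\eta^{a+b}_{\cc E}=0$ by naturality.
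\end{proof}

\begin{remark}
For a scheme we put $\MF=\op D/\op T$. This is the absolute derived category of \cite{EP}. Indeed, coherent factorizations with the componentwise split exact sequences form a Frobenius category, whose projectives are the contractible objects. By \cite{KV}, its bounded derived category modulo projectives is the homotopy category of factorizations. Now divide both sides by the exact complexes.

For smooth quasi-projective $Y$ one recovers the category used in \cite{Sho}, by \cite[Section~2.4]{EP}. Analytification gives an exact functor $\MF(Y,w)\to\MF(Y^{\op{an}},w)$, which commutes with proper direct image by GAGA.
\end{remark}

\subsection{Functors}
For a coherent sheaf $G$ on $X$ let $\iota G=(G,0,0,0)$. For a coherent factorization $\cc E$ put
$$c(\cc E)=[\op{Coker}\phi_1]-[\op{Ker}\phi_1]\in G_0(X).$$
By the snake lemma $c$ is additive, so it is defined on $K_0(\op D(Y,w))$.

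\begin{proposition}\label{p:K0}
The map $\iota$ induces an isomorphism
$$G_0(X)/\br{c(\cc E):\cc E\text{ acyclic}}\cong K_0(\MF(Y,w)),$$
with inverse $c$. If $f$ is proper along $X$, then $f_*\colon G_0(X)\to G_0(X')$ descends to these quotients. If $f$ is proper, the resulting map is induced by the functor $Rf_*\colon\MF(Y,w)\to\MF(Y',w')$.
\end{proposition}
\begin{proof}
The natural map $T_1(E_1)\to\cc E$ has kernel $\iota\op{Ker}\phi_1$ and cokernel $\iota\op{Coker}\phi_1$. Thus $[\cc E]=\iota c(\cc E)$ in $K_0(\MF(Y,w))$. Since $c\iota=\op{id}$, the first claim follows.

Suppose $f$ is proper on the support of $\cc E\in\op D(Y,w)$. Then $Rf_*\cc E\in\op D(Y',w')$ by Grauert's theorem. Over a relatively compact open subset of $Y'$, it is computed on a relatively compact open subset of $Y$. As $Rf_*$ respects \eqref{e:eta}, Lemma~\ref{l:nil} shows that $Rf_*\cc E$ is acyclic if $\cc E$ is.

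Now let $f$ be proper along $X$ and let $\cc E$ be acyclic. The cone $\cc E'$ of $T_1(E_1)\to\cc E$ in $\op D(Y,w)$ is acyclic, and $c(\cc E')=c(\cc E)$. Its cohomology objects have the form $\iota G$. So $Rf_*\cc E'$ is acyclic, and $f_*c(\cc E)=c(Rf_*\cc E')$. This proves the second claim. The last holds because the classes $\iota G$ generate.
\end{proof}

\section{Critical $K$-homology}
We now construct the target \eqref{e:def} and give two ways of changing the model without changing the target.

\subsection{Germs}
We use $K$-homology as in \cite{BFM} and \cite[Section~3]{FM}, formed from representable $K$-theory, for spaces that embed as closed subsets of a Euclidean space. If $A$ is closed in a complex manifold $M$, we identify $\Kh(A)$ with $\Kc(M,M\setminus A)$. For compact $C\subset A$ put
$$\Kh(A)_C=\varinjlim_U\Kh(U),$$
where $U$ runs over the open neighborhoods of $C$ in $A$.

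Let $C'\subset A'$ be compact, and let $F$ be a continuous map from a neighborhood of $C$ to $A'$ with $F^{-1}(C')=C$. For a small compact neighborhood $B$ of $C$, the set $U'=A'\setminus F(\partial B)$ is a neighborhood of $C'$, and $\op{int}(B)\cap F^{-1}(U')\to U'$ is proper. For $B_1\subset B$ the two proper maps agree off $F(B\setminus\op{int}B_1)$, a compact set disjoint from $C'$. We obtain a functorial map
$$F_*\colon\Kh(A)_C\to\Kh(A')_{C'}.$$
It is invariant under homotopies $F_t$ with $F_t^{-1}(C')=C$, because $\Kh(U\times[0,1])=\Kh(U)$.

\subsection{Horns and pushforward}
Suppose $Y$ is cut out in an open set $\Omega\subset\CC^n$ by holomorphic functions $g_i$. Its sheaf of real smooth functions is
$$\cc C^\infty_Y=\cc C^\infty_\Omega/(\re g_i,\op{Im}g_i).$$
By Hadamard's lemma, smooth maps that agree modulo this ideal induce the same pullback on smooth functions. It follows that $\cc C^\infty_Y$ is defined for every complex space and is functorial for holomorphic maps. It also follows that one can speak of smooth maps from $Y$ to a manifold.

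\begin{definition}
A \emph{chart} at a compact set $C\subset X$ consists of:
\begin{enumerate}
\item a smooth map $j$ from a neighborhood $Y_0$ of $C$ to a smooth manifold $M$, which is a homeomorphism onto a closed subset;
\item a smooth section $g$ of a Euclidean vector bundle on $M$, such that $j^*$ identifies $\cc C^\infty_M/(g)$ with $j_*\cc C^\infty_{Y_0}$;
\item a smooth function $u$ on $M$ with $j^*u=\re w$ in $\cc C^\infty_{Y_0}$.
\end{enumerate}
Given a chart, put $\Lambda_\epsilon=\{|g|\leq\epsilon u\}$ and
$$\cc K_0(Y,w)_C=\varprojlim_{\epsilon\to0}\Kh(\Lambda_\epsilon)_C.$$
\end{definition}

\begin{lemma}\label{l:chart}
There is a chart at $C$ with $M$ open in $\RR^k$, such that $j$ locally extends to a smooth embedding of an ambient open set $\Omega\subset\CC^n$.
\end{lemma}
\begin{proof}
Choose finitely many local closed embeddings $z_i\colon Y_i\to\Omega_i$ and functions $\rho_i\in\cc C_c^\infty(\Omega_i)$, so that the interiors of the sets $\{\rho_i=1\}$ cover $C$. On the union of these interiors $j=(\rho_i,\rho_iz_i)_i$ is injective. Locally it extends to a graph over an open subset of some $\Omega_i$. On a relatively compact neighborhood of $C$ it is thus a homeomorphism onto a locally closed set.

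The map $j^*$ is locally surjective. Its kernel is locally generated by the equations of the graph together with those of $Y_i$. Multiply finitely many such systems of generators by cutoff functions to obtain $g$, and shrink $M$. A partition of unity provides $u$.
\end{proof}

\begin{proposition}\label{p:push}
Let $f\colon(Y,w)\to(Y',w')$ be proper along $X$. Let $C'\subset X'$ be compact and let $C=f^{-1}(C')$. For any charts at $C$ and $C'$ there is a canonical map
$$f_*\colon\cc K_0(Y,w)_C\to\cc K_0(Y',w')_{C'}.$$
These maps respect composition. They are compatible with $f_*\colon\Kh(X)_C\to\Kh(X')_{C'}$ under the inclusions of $X$ and $X'$ in the horns.
\end{proposition}
\begin{proof}
Embed $M'$ in a Euclidean space, with tubular retraction $\rho$. Lift the coordinates of $j'f$ to smooth functions near $C$ in $M$, and compose with $\rho$. This gives a smooth map $F$ with $Fj=j'f$. Both $g'\circ F$ and $u'\circ F-u$ vanish modulo $(g)$. So near $C$ there is a constant $b$ with
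\begin{equation}\label{e:est}
|g'\circ F|\leq b|g|,\qquad |u'\circ F-u|\leq b|g|.
\end{equation}
Let $b\epsilon\leq1/2$. Then $u'\circ F\geq u/2$ on $\Lambda_\epsilon$, so $F$ maps $\Lambda_\epsilon$ into $\Lambda'_{2b\epsilon}$ near $C$. If $m\in\Lambda_\epsilon$ and $F(m)\in C'$, then $u(m)=0$. Hence $g(m)=0$ and $m\in f^{-1}(C')=C$. Thus $F_*$ is defined, and we let $f_*$ be its limit over $\epsilon$.

Two choices $F_0,F_1$ differ by $O(|g|)$. The homotopy $\rho((1-t)F_0+tF_1)$ therefore satisfies \eqref{e:est} uniformly in $t$, and $f_*$ does not depend on $F$. The remaining assertions hold because extensions can be composed, and $F$ restricts to $f$ on $X$.
\end{proof}

Taking $f=\op{id}$ shows that $\cc K_0(Y,w)_C$ is independent of the chart. Restriction to smaller compact sets commutes with $f_*$.

\begin{definition}
The \emph{critical $K$-homology} is $\cc K_0(Y,w)=\varprojlim_C\cc K_0(Y,w)_C$. The \emph{critical homology} $\cc H_*(Y,w;\QQ)$ is defined in the same way from Borel--Moore homology, taking the product over all degrees.
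\end{definition}

Both are covariant for morphisms proper along $X$, and both restrict to open subsets.

\subsection{Smooth models}
A manifold $Y$ is its own chart, with $g=0$ and $\Lambda_\epsilon=Y_{\geq0}$. Hence
\begin{equation}\label{e:smooth}
\cc K_0(Y,w)_C=\varinjlim_{U\supset C}\Kc(U,U_{<0}).
\end{equation}

\begin{proposition}\label{p:smooth}
Let $Y$ be a manifold.
\begin{enumerate}
\item If a closed set $S$ contains the critical points of $w$ in $C$, then restriction $\cc K_0(Y,w)_C\to\cc K_0(Y,w)_{C\cap S}$ is an isomorphism.
\item If $(Y,w)$ is algebraic and quasi-projective, then restriction $\cc K^0(Y,w)\to\cc K_0(Y,w)$ is an isomorphism.
\end{enumerate}
The same holds in homology.
\end{proposition}
\begin{proof}
We use the spectral sequence argument of \cite[Section~2.1]{Sho}. Let $\varphi=(R\Gamma_{Y_{\geq0}}\ZZ)|_X$. This is a shift of the complex of vanishing cycles \cite[Section~4.2]{Dimca}, so it is constructible and supported on the critical locus. For closed $A\subset X$,
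$$\varinjlim_{U\supset A}H^*(U,U_{<0})=\mathbb H^*(A,\varphi).$$
The Atiyah--Hirzebruch spectral sequences of these pairs have a bounded number of nonzero columns, and direct limits are exact. So restriction from $A$ to a closed subset is an isomorphism in $K$-theory whenever it is one on $\mathbb H^*(-,\varphi)$. This proves (1).

For (2), take a proper continuous semialgebraic function $\rho\colon X\to[0,\infty)$. By semialgebraic triviality, $\mathbb H^*(X,\varphi)\to\mathbb H^*(\{\rho\leq R\},\varphi)$ is an isomorphism for all large $R$.
\end{proof}

Under (2) our pushforward is that of \cite{Sho}, since both are the pushforward in $K$-homology along $Y_{\geq0}\to Y'_{\geq0}$.

\subsection{Lagrange multipliers}\label{ss:lag}
Let $Y$ be the zero space of a holomorphic section $s$ of a Hermitian vector bundle $V$ on a complex manifold $M$. Suppose $w$ extends to $M$. Let $\pi\colon N\to M$ be the total space of $V^\vee$, with the function
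$$W(m,p)=w(m)+\br{p,s(m)}.$$
The critical points of $W$ lie over $Y$, and over $Y$ we have $W=w$. Pulling back to $N|_Y$ and pushing forward to $N$ gives an exact functor
$$L\colon\op D(Y,w)\to\op D(N,W),$$
which preserves acyclic objects. Let $C^r\subset W^{-1}(0)$ be the closed disc bundle of radius $r$ over $C$.

\begin{lemma}\label{l:lag}
Pullback along $\pi$ induces an isomorphism
$$\kappa\colon\cc K_0(Y,w)_C\xrightarrow{\ \cong\ }\varprojlim_{r\to\infty}\cc K_0(N,W)_{C^r}.$$
\end{lemma}
\begin{proof}
Use the chart $(M,s,\re w)$. For $U\subset M$ open, let $U^r$ be the open disc bundle of radius $r$ over $U$. The fiber of $U^r_{<0}$ over $m$ is convex. It is nonempty exactly when $\re w(m)<r|s(m)|$, that is, when $m\notin\Lambda_{1/r}$. A partition of unity gives a section of $U^r_{<0}\to U\setminus\Lambda_{1/r}$, so this map is a homotopy equivalence. By the five lemma,
$$\pi^*\colon\Kc(U,U\setminus\Lambda_{1/r})\xrightarrow{\ \cong\ }\Kc(U^r,U^r_{<0}).$$
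The sets $U^{r'}$ with $U\supset C$ and $r'>r$ form a basis of neighborhoods of $C^r$. Taking the direct limit over $U$ and then the inverse limit over the radius gives the lemma.
\end{proof}

\subsection{Stein covers}
Let $a\colon C\to\CC^k$ be continuous, with graph $\Gamma\subset Y\times\CC^k$. Let $Z$ be an open neighborhood of $\Gamma$, with projection $q\colon Z\to Y$. If $M$ is a chart at $C$, then $M\times\CC^k$ gives a chart at $\Gamma$, with horns $\Lambda_\epsilon\times\CC^k$. The product with $[\CC^k]$ defines a map
\begin{equation}\label{e:q}
q^*\colon\cc K_0(Y,w)_C\xrightarrow{\ \cong\ }\cc K_0(Z,w)_\Gamma.
\end{equation}
To see that it is an isomorphism, extend $a$ to $M$. The tubes $\{(m,z):m\in U,\ |z-a(m)|<\delta\}$ form a basis of neighborhoods of $\Gamma$, and Bott periodicity applies to each of them. The map $q^*$ commutes with pushforward, since $F\times\op{id}$ extends $f\times\op{id}$.

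We call $(Z,\Gamma)$ a \emph{Stein cover} at $C$ if $Z$ is isomorphic to a closed subspace of some $\CC^n$.

\begin{lemma}\label{l:stein}
Stein covers exist at every compact set $C\subset X$.
\end{lemma}
\begin{proof}
Take $j$ from Lemma~\ref{l:chart} and put $a=j|_C$, with values in $\RR^k\subset\CC^k$. Choose a smooth function $\chi\geq0$ on $\RR^k$ with zero set $j(C)$. The function
$$\psi(y,z)=|z-j(y)|^2+\chi(j(y))^2$$
has zero set $\Gamma$. Extend $j$ locally to an embedding of $\Omega$. Along $\Gamma$ the second summand has zero Hessian. The Levi form of the first, on a tangent vector $(\xi,\zeta)$, is a positive multiple of
$$|\zeta-dj(\xi)|^2+|i\zeta-dj(i\xi)|^2.$$
If this vanishes, then $\zeta$ and $i\zeta$ are both real. So $\zeta=0$, and then $\xi=0$. Thus $\psi$ is strictly plurisubharmonic on a relatively compact neighborhood $O$ of $\Gamma$.

For $0<\delta<\inf_{\partial O}\psi$, the function $1/(\delta-\psi)$ is a strictly plurisubharmonic exhaustion of $Z=O\cap\{\psi<\delta\}$. Hence the reduction of $Z$ is Stein \cite{Nar}, and so is $Z$. Being relatively compact, $Z$ has bounded embedding dimension. A Stein space of bounded embedding dimension is a closed subspace of some $\CC^n$ \cite{Wie}.
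\end{proof}

\section{Chern character}
The goal of this section is to show that Levy's map descends to $K_0(\MF(Y,w))$ once it is pushed into the horn.

\subsection{Riemann--Roch for complex spaces}
\begin{theorem}[Levy \cite{Levy}]\label{t:levy}
For complex spaces $X$ there are homomorphisms $\alpha_*\colon G_0(X)\to\Kh(X)$ which commute with proper pushforward, and which send a vector bundle $V$ on a manifold $X$ to $V\cap[X]$.
\end{theorem}

We derive the further properties that we need from this statement.

\begin{lemma}\label{l:levy}
Let $G$ be coherent on $X$, and let $U\subset X$ be open and relatively compact.
\begin{enumerate}
\item The class $[G|_U]$ is an integral combination of classes $\mu_*[V]$, where $\mu$ is a proper map from a manifold to $U$ and $V$ is a vector bundle.
\item The formation of $\alpha_*(G|_U)$ commutes with pullback to any open subset of the total space of a holomorphic vector bundle over $U$.
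\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use induction on the dimension of the support, working near $\overline U$. A finite filtration reduces us to a sheaf on a reduced subspace. Blowing up and resolving singularities gives a proper bimeromorphic map $\mu$ from a manifold to this subspace, such that $V=\mu^*G/\text{torsion}$ is locally free. The kernel and cokernel of $G\to\mu_*V$ have supports of smaller dimension, as do the higher direct images of $V$.

The pullbacks in (2) commute with proper pushforward in both theories. So (1) reduces (2) to vector bundles on manifolds, where it is clear.
\end{proof}

In particular we have maps $\alpha_*\colon G_0(X)\to\Kh(X)_C$, computed on any relatively compact neighborhood of $C$.

\begin{lemma}\label{l:two}
Let $Y$ be a manifold and $\cc E$ a locally free factorization. Then $\alpha_*c(\cc E)\in\Kh(X)_C$ is the class of the complex $\phi_1\colon E_1\to E_0$.
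\end{lemma}
\begin{proof}
On components where $w=0$ this is part of Theorem~\ref{t:levy}, so assume that $X$ is a divisor. Work over a relatively compact neighborhood $U$ of $C$. On the flag bundle of $E_1$, the map $\phi_1$ carries the universal flag to a meromorphic flag in $E_0$. By Hironaka's theorems, after blowups with smooth centers this flag is holomorphic, and the divisor of $w$ has finitely many irreducible components, all smooth.

Let $\mu\colon\widetilde U\to U$ be the composite. Then $R\mu_*\cc O=\cc O$, so $\mu_*[\widetilde U]=[U]$ by Theorem~\ref{t:levy}. By the projection formulas it suffices to treat $\mu^*\cc E$.

Both sides are additive along the flags, so we may assume that $E_0$ and $E_1$ are line bundles. Then $\phi_1$ is a composite of inclusions $P(-D)\to P$, with $P$ a line bundle and $D$ a smooth component of the divisor. Both sides are additive under composition. The complex $\cc O(-D)\to\cc O$ is the Thom class of $D$. So the topological class of $P(-D)\to P$ is the pushforward of $P|_D\cap[D]$, which is $\alpha_*(P|_D)$.
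\end{proof}

\subsection{The construction of $\alpha_{(Y,w)}$}\label{ss:con}
Define $\alpha_C$ to be the composite
$$K_0(\op D(Y,w))\xrightarrow{c}G_0(X)\xrightarrow{\alpha_*}\Kh(X)_C\to\cc K_0(Y,w)_C.$$
The map $c$ commutes with flat pullback and with closed embeddings. Hence Lemma~\ref{l:levy}(2) gives
\begin{equation}\label{e:compat}
q^*\alpha_C(\cc E)=\alpha_\Gamma(q^*\cc E),\qquad \kappa\,\alpha_C(\cc E)=\big(\alpha_{C^r}(L\cc E)\big)_r.
\end{equation}
For the second equation, note that both sides are obtained by pulling back $\alpha_*c(\cc E)\in\Kc(U,U\setminus X)$ to the pairs $(U^r,U^r_{<0})$.

\begin{lemma}\label{l:pos}
Let $d$ be an element of a unital $C^*$-algebra with $d^2=\lambda\in\CC$. Then $d-d^*$ is invertible if $\re\lambda<0$. It is also invertible if $\lambda=0$ and $dh+hd=1$ for some $h$.
\end{lemma}
\begin{proof}
We have $-(d-d^*)^2=dd^*+d^*d-2\re\lambda$, which settles the first case. In the second case, vectors in a faithful representation satisfy
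$$\|v\|^2=\br{hv,d^*v}+\br{dv,h^*v}\leq\|h\|\,\|v\|\,(\|d^*v\|+\|dv\|).$$
So $dd^*+d^*d$ is bounded below by a positive constant.
\end{proof}

Consider a factorization of $W$ by Hermitian vector bundles. For $t\geq0$, the two composites of $\phi_1-t\phi_0^*$ with $\phi_0$ are $W-t\phi_0\phi_0^*$ and $W-t\phi_0^*\phi_0$. These are invertible where $\re W<0$. Therefore, as in \cite{ShoHRR},
\begin{equation}\label{e:hom}
[\phi_1]=[\phi_1-\phi_0^*]\quad\text{in }\Kc(U,U_{<0}).
\end{equation}

We also need resolutions on a Stein manifold $N$. Embed $N$ in $\CC^m$ and let $B$ be its intersection with a large closed ball. The ring $A=\cc O(B)$ is Noetherian \cite{Frisch}. Its completions at maximal ideals are those of $N$ at points of $B$, so it is regular of finite dimension. By Cartan's theorems, germs of coherent sheaves along $B$ are the same as finitely generated $A$-modules. Thus, near $B$, an object $\cc E\in\op D(N,W)$ is given by the bounded complex $R\Gamma(B,\cc E)$ of finitely generated $\cc R(B)$-modules.

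\begin{theorem}\label{t:MFch}
If $\cc E$ is acyclic, then $\alpha_C(\cc E)=0$ for every compact $C\subset X$. Hence the maps $\alpha_C$ define a homomorphism
$$\alpha_{(Y,w)}\colon K_0(\MF(Y,w))\to\cc K_0(Y,w).$$
\end{theorem}
\begin{proof}
By Lemma~\ref{l:stein}, \eqref{e:q} and \eqref{e:compat}, we may assume that $Y$ is closed in $\CC^n$. Then $w$ extends to $\CC^n$, and on an open ball containing $C$ the ideal of $Y$ is finitely generated. By Lemma~\ref{l:lag} and \eqref{e:compat}, we may therefore assume that the model is a Stein manifold $(N,W)$.

Choose $B$ as above, with $C$ in its interior. Since $A$ is regular and $T_i(A)$ is projective, each $T_i(G)$ has finite projective dimension over $\cc R(B)$. The complex $R\Gamma(B,\cc E)$ lies in the thick subcategory generated by these modules. It is therefore represented by a bounded complex of finitely generated projective $\cc R(B)$-modules.

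Each term $\cc F$ of this complex is a locally free contractible factorization near $C$. By Lemma~\ref{l:two} and \eqref{e:hom}, $\alpha_C(\cc F)$ is the class of $\phi_1-\phi_0^*$. By Lemma~\ref{l:pos}, this map is invertible at the points of $C$, hence on a neighborhood of $C$. So its class in \eqref{e:smooth} is zero.
\end{proof}

\section{Grothendieck--Riemann--Roch}
We prove the main theorem, and then show that no thinner horn can serve as its target.

\subsection{Grothendieck--Riemann--Roch in $K$-theory}
\begin{theorem}\label{t:GRR}
The homomorphisms $\alpha_{(Y,w)}$ have properties (1)--(3) of Theorem~\ref{t:A}, and no other family of homomorphisms has them.
\end{theorem}
\begin{proof}
Let $f$ be proper along $X$ and let $C=f^{-1}(C')$. Consider the diagram
\[\begin{tikzcd}
G_0(X)\ar[r,"\alpha_*"]\ar[d,"f_*"]&\Kh(X)_C\ar[r]\ar[d,"f_*"]&\cc K_0(Y,w)_C\ar[d,"f_*"]\\
G_0(X')\ar[r,"\alpha_*"]&\Kh(X')_{C'}\ar[r]&\cc K_0(Y',w')_{C'}.
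\end{tikzcd}\]
It commutes by Theorem~\ref{t:levy} and Proposition~\ref{p:push}. By Proposition~\ref{p:K0} and Theorem~\ref{t:MFch}, the outer rectangle descends to the square in (1). Property (2) holds because $\alpha_C$ depends only on a neighborhood of $C$. Property (3) is Lemma~\ref{l:two}.

For uniqueness, note that an element of $\cc K_0(Y,w)$ is determined by its restrictions to relatively compact open sets $U$. By Proposition~\ref{p:K0} and Lemma~\ref{l:levy}(1), the restriction of a class in $K_0(\MF(Y,w))$ to $U$ is a combination of classes $\mu_*[\iota V]$. Here $\mu\colon(\widetilde X,0)\to(U,w)$ is proper, $\widetilde X$ is a manifold, and $V$ is a vector bundle. Properties (1) and (3) determine the image of such a class.
\end{proof}

\subsection{Grothendieck--Riemann--Roch in homology}
The homological Chern character $\op{ch}_*$ of \cite{BFM} commutes with proper pushforward and open restriction. So it induces a natural map $\cc K_0(Y,w)\to\cc H_*(Y,w;\QQ)$. Put $\tau_{(Y,w)}=\op{ch}_*\circ\,\alpha_{(Y,w)}$.

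\begin{corollary}\label{c:GRR}
For every morphism $f$ of LG models that is proper along $X$,
$$f_*\circ\tau_{(Y,w)}=\tau_{(Y',w')}\circ f_*.$$
\end{corollary}

On a manifold, $\op{ch}_*$ is the localized Chern character multiplied by $\op{Td}_Y$. By Proposition~\ref{p:smooth} and property (3), the maps $\alpha_{(Y,w)}$ and $\tau_{(Y,w)}$ are those of \cite{Sho} whenever the latter are defined.

\subsection{Sharpness}
For $1<\theta<\infty$, replace $\Lambda_\epsilon$ by $\{u\geq0,\ |g|\leq\epsilon u^\theta\}$. For $\theta=\infty$, replace it by $Y_{\geq0}$. The proof of Proposition~\ref{p:push} still applies. It yields functors $\cc H^\theta_*$ which agree with $\cc H_*$ on manifolds.

\begin{theorem}\label{t:sharp}
Let $1<\theta\leq\infty$. No family of homomorphisms $K_0(\MF(Y,w))\to\cc H_*^\theta(Y,w;\QQ)$, defined for quasi-projective schemes, both commutes with proper pushforward and equals $\tau_{(Y,w)}$ on smooth models. For $\theta=\infty$, these conditions are already inconsistent for the minimal resolution of $Y=\{xy=t^2\}$ with $w=t$.
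\end{theorem}
\begin{proof}
For coherent $G$, let $G[w]$ be the kernel of $w$ on $G$. There is a natural exact sequence
\begin{equation}\label{e:four}
0\to\iota G[w]\to T_1(G)\xrightarrow{(w,1)}T_0(G)\to\iota(G/wG)\to0.
\end{equation}
In $\MF(Y,w)$ it gives a natural isomorphism between $\iota(G/wG)$ and the double shift of $\iota G[w]$.

First let $R=\CC[x]/(x^{n+1})$, $Y=\op{Spec}R$ and $w=x^n$, with $n\geq1$. Apply \eqref{e:four} to the surjection $R\to Q=R/(x^n)$. On cokernels it induces the identity of $Q$. On kernels it induces $xR\to Q$, which is multiplication by $x$ under $Q\cong xR$. So $x$ acts invertibly on $\iota Q$ in $\MF(Y,w)$. Since $x$ is nilpotent, $\iota Q\cong0$. Thus
\begin{equation}\label{e:tors}
n[\iota\CC]=0\quad\text{in }K_0(\MF(Y,w)).
\end{equation}
If $n\theta>n+1$, the germ of the $\theta$-horn in the $x$-line is the origin. Then $(\op{pt},0)\to(Y,w)$ induces an isomorphism on $\cc H^\theta_*$. Covariance would send $[\iota\CC]$ to $1\in\QQ$, contradicting \eqref{e:tors}.

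Now let $Y=\{xy=t^2\}$ and $w=t$. Let $\ell=\{x=t=0\}$ and $\ell'=\{y=t=0\}$. The ideal $I=(x,t)$ has generators $e_1=x$ and $e_2=t$, with relations $ye_1=te_2$ and $te_1=xe_2$. Hence
$$I/tI\cong\cc O_{\ell'}\oplus\cc O_\ell.$$
As $I[t]=0$, the sequence \eqref{e:four} shows that $\iota\cc O_\ell\cong0$ in $\MF(Y,w)$. This object is the pushforward of the structure sheaf of the strict transform of $\ell$. So covariance would force the fundamental class $[\ell]$ to vanish in $\cc H_2^\infty(Y,w;\QQ)$.

The set $Y_{\geq0}$ is a cone. Its local $H_2$ at the vertex is $H_1(Y_{\geq0}\setminus0)$, where $[\ell]$ becomes the unit circle of $\ell$. Let $H$ be the closed right half plane. The open sets $\{x\neq0\}$ and $\{y\neq0\}$ cover $Y_{\geq0}\setminus0$, and each is a copy of $\CC^*\times H$. In either copy their intersection is $\CC^*\times(H\setminus0)$, whose inclusion is a homotopy equivalence. By Mayer--Vietoris the circle generates $H_1\cong\ZZ$. This is a contradiction.
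\end{proof}

For zero-dimensional spaces, the horn with $\theta=1$ loses no rational information.

\begin{corollary}
Let $Y$ be defined by an ideal $I\subset\CC\{z_1,\dots,z_m\}$ primary to the maximal ideal, and let $w$ be a germ with $w(0)=0$. The cyclic group $K_0(\MF(Y,w))$ is infinite if and only if $w$ is integral over $I$. In all cases $\alpha_{(Y,w)}\otimes\QQ$ is injective.
\end{corollary}
\begin{proof}
Let $g$ generate $I$. By \cite{LT}, integrality of $w$ is equivalent to $w=O(|g|)$. It is also equivalent to the inequality $\op{ord}\gamma^*w\geq\op{ord}\gamma^*I$ for all arcs $\gamma$ through the origin.

If $w$ is integral, the germ of $\Lambda_\epsilon$ is a point for small $\epsilon$, and the generator $[\iota\CC]$ maps to $1\in\ZZ$. Otherwise some arc, suitably parametrized, has $\gamma^*w=x^n$ and $\gamma^*I\subset(x^{n+1})$. Pushing \eqref{e:tors} forward shows that the generator is torsion.
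\end{proof}

\section{Idempotent completion}
Here we extend $\alpha_{(Y,w)}$ to direct summands of matrix factorizations. Idempotent completions carry the triangulated structure of \cite{BS}.

\subsection{Fredholm factorizations}
Let $W$ be a continuous function on a manifold $N$. Let $\op{HF}(N,W)$ be the homotopy category of factorizations of $W$ by bundles of separable Hilbert spaces, with norm continuous transition functions and morphisms. Call an object $\cc F$ \emph{Fredholm} if its fiber at each zero of $W$ is contractible modulo compact operators.

For such an object, $\phi_1-\phi_0^*$ is invertible where $\re W<0$, by Lemma~\ref{l:pos}. The same lemma in the Calkin algebra shows that it is Fredholm at the zeros of $W$, hence near them. Its index \cite{Segal} is a class
$$\ind\cc F\in\varinjlim_{U\supset W^{-1}(0)}\Kc(U,U_{<0}).$$
This class commutes with pullback and with tensoring by vector bundles.

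\begin{lemma}\label{l:fred}
The Fredholm objects form a triangulated subcategory on which $\ind$ is additive. In the idempotent completion of $\op{HF}(N,W)$, every summand of a finite rank object is isomorphic to a Fredholm object.
\end{lemma}
\begin{proof}
A cone of contractible objects is contractible. Applied modulo compact operators, this shows that cones of Fredholm objects are Fredholm. For a morphism $p\colon\cc F\to\cc F'$, the family $\op{Cone}(tp)$ with $0\leq t\leq1$ gives
$$\ind\op{Cone}(p)=\ind\cc F'+\ind\Pi\cc F.$$
Contractible objects have index zero by Lemma~\ref{l:pos}. Taking $p=\op{id}$ gives $\ind\Pi\cc F=-\ind\cc F$. It follows that $\ind$ is invariant under homotopy equivalence and additive on triangles.

For the second claim we use a mapping telescope. Let $e$ be a homotopy idempotent on a finite rank object $\cc F$, and let $S$ be the unilateral shift of $\ell^2$. Consider the endomorphism
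$$(1-e)\otimes1+e\otimes S$$
of $\cc F\otimes\ell^2$. In the idempotent completion, it is the identity on the image of $(1-e)\otimes1$. On the image of $e\otimes1$ it is a split injection with cokernel $(\cc F,e)$. So its cone is isomorphic to $(\cc F,e)$. The identity of this cone factors through $\cc F$ up to homotopy, so the cone is Fredholm.
\end{proof}

Now let $N$ be Stein and $W$ holomorphic, and take $B$ and $A=\cc O(B)$ as in Section~\ref{ss:con}. For $\cc E\in\op D(N,W)$, resolve $R\Gamma(B,\cc E)$ by a bounded complex of factorizations with finitely generated projective components over $A$, and totalize. Bounded exact complexes of this kind split over $A$, so they have contractible totalizations. So do bounded complexes of projective $\cc R(B)$-modules. We get an exact functor $\MF(N,W)\to\op{HF}(\op{int}B,W)$, compatible with enlarging $B$.

By Lemma~\ref{l:fred}, for each compact $C\subset W^{-1}(0)$ this functor induces
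$$\ind\colon K_0(\MFc(N,W))\to\cc K_0(N,W)_C.$$
This map commutes with derived pullback between Stein manifolds and with tensoring by vector bundles. By Lemma~\ref{l:two} and \eqref{e:hom}, it extends $\alpha_C$.

\subsection{Stein spaces}
Let $Z$ be a closed subspace of a Stein manifold $M$, let $w$ be holomorphic on $Z$, and let $\Gamma\subset w^{-1}(0)$ be compact. After shrinking $M$ around $\Gamma$, choose $V$, $s$ and an extension of $w$ as in Section~\ref{ss:lag}. Define
$$\beta=\kappa^{-1}\circ\ind\circ L\colon K_0(\MFc(Z,w))\to\cc K_0(Z,w)_\Gamma.$$
This is unchanged when $M$ is replaced by a smaller Stein neighborhood of $\Gamma$.

\begin{proposition}\label{p:beta}
The map $\beta$ is independent of all choices. It commutes with pushforward along closed embeddings, and with restriction to Stein open subsets of $Z$ containing $\Gamma$.
\end{proposition}
\begin{proof}
\emph{Step 1: the equations.} Let $i\colon Z\to Z'$ be an inclusion of subspaces of $M$, cut out by the sections $(s',s'')$ of $V'\oplus V''$ and $s'$ of $V'$. Let $\Gamma=\Gamma'\cap Z$. The Lagrange model $N'$ of $Z'$ is the submanifold $\{p''=0\}$ of $N$. The components of $L\cc E$ are pulled back from $M$, so the derived restriction of $L\cc E$ to $N'$ is naturally $L'i_*\cc E$.

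Let $x\in K_0(\MFc(Z,w))$. The horns $\Lambda_\epsilon$ of $Z$ meet $\Gamma'$ only in $\Gamma$. So $\beta(x)$ is represented by classes in $\Kc(U,U\setminus\Lambda_\epsilon)$ with $U\supset\Gamma'$. Let $D\subset N$ be the set of zeros of $W$ in the closed disc bundle of radius $r$ over $\Gamma'$. Both $\pi^*\beta(x)$ and $\ind Lx$ define elements of $\cc K_0(N,W)_D$. They agree on $\Gamma^r$, which contains all critical points in $D$. By Proposition~\ref{p:smooth}(1) they are equal.

Restricting to $N'$ gives $\kappa'i_*\beta(x)=\ind L'i_*x$, that is, $i_*\beta=\beta'i_*$. Taking $Z=Z'$ and comparing two sections with their direct sum, we see that $\beta$ does not depend on $(V,s)$.

\emph{Step 2: the extension of $w$.} Two extensions differ by $\br{b,s}$ for a holomorphic section $b$ of $V^\vee$. Translation by $b$ identifies the two potentials and the two functors $L$. It commutes with $\pi$, and near $\Gamma$ it changes radii by a bounded amount. So it identifies the two maps $\kappa$, and $\beta$ is unchanged.

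\emph{Step 3: Kn\"orrer and Bott periodicity.} Replace $M$ by the total space of a Hermitian holomorphic bundle $P\to M$. Replace $s$ by $(s,z)$, where $z$ is the tautological section. The new potential is $\widehat W=W+\br{\xi,z}$, with $\xi\in P^\vee$. Let
$$\cc S=\big(\textstyle\bigwedge^\bullet P^\vee,\ \delta_z+\xi\wedge\big)$$
be the Koszul factorization, where $\delta_z$ is contraction with $z$. The kernel of $\cc S\to\cc O_{\{z=0\}}$ is filtered by the subfactorizations $\bigwedge^{>k}\oplus\,\delta_z\bigwedge^{k+1}$, with contractible quotients. Hence, if $\cc F$ represents $L\cc E$, then $\cc F\otimes\cc S$ naturally represents $\widehat L\cc E$.

Put $\gamma(v)=\delta_v-\delta_v^*$, and let $\bar\xi\in P$ be the metric dual of $\xi$. The operator defining $\ind(\cc F\otimes\cc S)$ is the member $t=1$ of the family
$$(d-d^*)\otimes1+1\otimes\gamma(z-t\bar\xi),\qquad0\leq t\leq1,$$
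with graded tensor products. The two summands are skew-adjoint and anticommute. So the sum is invertible, or Fredholm, wherever either summand is. In particular it is Fredholm near the disc bundles over $\Gamma$.

Where $\re\widehat W<0$, we have $\re W<0$ or $\re\br{\xi,z}<0$. In the first case the first summand is invertible. In the second case $z\neq t\bar\xi$, so the second summand is invertible. We may therefore compute the index at $t=0$, where it is the product of $\ind\cc F$ with the Thom class of $P$. Multiplication by this Thom class is pushforward along the zero section, which is the change of chart from $M$ to $P$. Thus $\beta$ is unchanged.

\emph{Step 4: the ambient manifold.} Embed $M$ as a closed submanifold of $\CC^n$. By the Docquier--Grauert theorem, it has a Stein neighborhood isomorphic to a neighborhood of the zero section of its normal bundle \cite[Chapter~3]{For}. By Steps 1--3 we may compute $\beta$ in $\CC^n$.

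Given two closed embeddings $e_i\colon Z\to\CC^{n_i}$, extend $e_2$ to $\CC^{n_1}$. A shear of $\CC^{n_1+n_2}$ then carries $(e_1,e_2)$ to $(e_1,0)$. By Steps 1--3, the embeddings $e_1$ and $(e_1,e_2)$ give the same map. By symmetry so does $e_2$.

Finally, a Stein open subset of $Z$ is closed in some Stein open subset of $M$, by Siu's theorem \cite{Siu}. This gives the statement about restriction.
\end{proof}

\subsection{Projective morphisms}
We call $f\colon Y\to Y'$ \emph{projective} if, over each relatively compact open $U'\subset Y'$, it factors as a closed embedding into some $\PP^n\times U'$ followed by the projection.

\begin{theorem}\label{t:idem}
For all LG models, $\alpha_{(Y,w)}$ extends canonically to a homomorphism
$$\bar\alpha_{(Y,w)}\colon K_0(\MFc(Y,w))\to\cc K_0(Y,w).$$
These maps commute with open restriction and with pushforward along projective morphisms.
\end{theorem}
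\begin{proof}
For compact $C\subset X$, choose a Stein cover $q\colon Z\to Y$ and put $\bar\alpha_C=(q^*)^{-1}\beta q^*$. Let $Z_i\subset Y\times\CC^{k_i}$ be two Stein covers, around the graphs of $a_1$ and $a_2$. Then $Z_1\times\CC^{k_2}$, $Z_2\times\CC^{k_1}$ and their intersection are Stein covers around the graph of $(a_1,a_2)$. Multiplying by an affine space does not change $\bar\alpha_C$, because $\ind$ commutes with pullback. Passing to the intersection does not change it either, by Proposition~\ref{p:beta}.

So $\bar\alpha_C$ is canonical, and it is compatible with shrinking $C$ and $Y$. It extends $\alpha_C$ by \eqref{e:compat}. Let $\bar\alpha$ be the limit over $C$.

A Stein cover of $Y'$ restricts to a Stein cover of any closed subspace. So Proposition~\ref{p:beta} gives covariance for closed embeddings.

It remains to treat $p\colon\PP^n\times Y'\to Y'$. Beilinson's resolution of the diagonal of $\PP^n$ gives functorial triangles in $\op D(\PP^n\times Y',w')$. Being functorial, they pass to $\MFc$. Hence every class $x$ satisfies
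$$x=\sum_{i=0}^n(-1)^i\,\cc O(-i)\boxtimes p_*\big(x\otimes\Omega^i(i)\big).$$
So it suffices to treat $x=\cc O(-i)\boxtimes y$, for which $p_*x=\chi(\cc O(-i))\,y$.

Let $J$ be a Stein cover of $(\PP^n,0)$ at $\PP^n$. Let $Z'\subset M'$ be an embedded Stein cover of $Y'$ at $C'$. Compute $\bar\alpha(x)$ using $J\times Z'\subset J\times M'$. Since $\ind$ commutes with pullback and with tensoring by line bundles,
$$\bar\alpha(x)=\big(\cc O(-i)\cap[\PP^n]\big)\times\bar\alpha(y).$$
By Riemann--Roch on $\PP^n$, the pushforward of this class is $\chi(\cc O(-i))\,\bar\alpha(y)$.
\end{proof}

As an application, the nonreduced case weakens the properness hypothesis for smooth models. Below, $Rf_*$ is the direct image of \cite[Section~3.5]{EP}.

\begin{corollary}\label{c:crit}
Let $f\colon(Y,w)\to(Y',w')$ be a morphism of schemes, with $Y$ smooth and quasi-projective. Suppose $f$ is proper on $S=\op{Crit}(w)\cap X$. Then there is a pushforward $f_*\colon\cc K^0(Y,w)\to\cc K_0(Y',w')$, equal to the earlier one if $f$ is proper along $X$, such that
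$$\bar\alpha_{(Y',w')}(Rf_*\cc E)=f_*\bar\alpha_{(Y,w)}(\cc E)\qquad\text{for all }\cc E\in\MFc(Y,w).$$
\end{corollary}
\begin{proof}
The set $S$ is open and closed in $\op{Crit}(w)$. For $k\geq2$, let $i_k\colon Y_k\to Y$ be the part of the zero scheme of $(dw)^{\otimes2k}$ supported on $S$. We claim that $i_{k*}\colon\cc K_0(Y_k,w)\to\cc K_0(Y,w)$ is an isomorphism. By Proposition~\ref{p:smooth}(1), it suffices to check this at compact sets $C\subset S$.

Choose a Hermitian metric. Put $u=\re w$ and $u_t=u-tr|\nabla u|^{2k}$, for $r>0$ and $0\leq t\leq1$. The horns of $Y_k$ are the sets $\{u_1\geq0\}$ as $r$ varies. Since $k\geq2$, we have $\br{\nabla u,\nabla u_t}=b_t|\nabla u|^2$, with $b_t$ smooth and equal to $1$ on $S$. As in the Kuiper--Kuo proof of finite determinacy, consider the vector field
$$v_t=r\,b_t^{-1}|\nabla u|^{2k-2}\nabla u$$
near $C$. It vanishes on $S$ and satisfies $\partial_tu_t+du_t(v_t)=0$. So its flow $\psi_t$ fixes $C$, and carries the germ of $\{u\geq0\}$ homeomorphically onto that of $\{u_t\geq0\}\subset\{u\geq0\}$. Thus the inclusion of the horn, composed with the homeomorphism $\psi_1$, is homotopic to the identity. This proves the claim.

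The morphism $fi_k$ is proper with quasi-projective source, so it is projective. Define $f_*=(fi_k)_*\circ i_{k*}^{-1}$. By functoriality this is independent of $k$, and it agrees with the earlier pushforward when that is defined.

Every object of $\MF(Y,w)$ vanishes off $S$. By \cite[Sections~1.10 and~3.1]{EP}, it is therefore a summand of a factorization whose components are supported on $S$. Moreover, the absolute derived category of such factorizations is a full subcategory of $\MF(Y,w)$. An idempotent in it involves only finitely many coherent sheaves, all of which live on some $Y_k$. Hence $\cc E\cong i_{k*}\cc E'$ for some $k$ and some $\cc E'\in\MFc(Y_k,w)$. Applying Theorem~\ref{t:idem} to $fi_k$ and to $i_k$ gives
$$\bar\alpha(Rf_*\cc E)=(fi_k)_*\bar\alpha(\cc E')=f_*i_{k*}\bar\alpha(\cc E')=f_*\bar\alpha(\cc E).\qedhere$$
\end{proof}

\end{document}
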